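# Identifiability and minimax risk in the non-parametric estimation of time-changed Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** A real Lévy process is run on an unknown random clock and sampled with step $\Delta$ up to time $T$. The minimax mean-square risk for its Lévy density, of Sobolev smoothness $\alpha$, is determined up to constants. If the small jumps have activity at most $\beta\in(1,2]$, the speed of the clock is adapted and $H$-Hölder, and $\alpha\ge 1\vee\beta H$, this risk is of order
$$T^{-2\alpha/(2\alpha+1)}+\Delta^{2\alpha(1+H)/(\alpha+\beta)}+\Delta^{2H+2/\beta}.$$
For an independent clock and $\alpha\ge\beta(1+2H)$, the last two terms are replaced by $\Delta^{2+4H}$. Penalized projection estimators attain these rates without knowledge of $\alpha$. The terms in $\Delta$ come from an exact failure of identifiability, which no length of observation can repair. In the opposite direction, if the speed of an independent clock is a function of a hidden reversible ergodic Markov process, then data at one arbitrary frequency identify both the Lévy triplet and the law of the clock.

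## 1. Introduction

Lévy processes are the simplest continuous-time models with jumps, and most other such models are built from them. In mathematical finance they reproduce the heavy tails and the asymmetry of returns, but not the clustering of volatility. The standard remedy (see [3] and [4]) is to run a Lévy process $L$ on a random clock:

$$(1.1)\qquad X_t=L(\tau_t),\qquad \tau_t=\int_0^t r_u\,du .$$

The speed $r$ may be independent of $L$, or it may react to the past of $X$, as in models with leverage. The jumps of $L$ are described by its Lévy density $s$. We ask how much the sample $X_\Delta,\dots,X_{n\Delta}$ reveals about $s$ when neither $L$ nor the clock has a parametric form.

The case $r\equiv1$ is well understood. Figueroa-López and Houdré [10] showed that penalized projection estimators achieve the mean-square rate $T^{-2\alpha/(2\alpha+1)}$ from a continuous record on $[0,T]$. They regarded Lévy processes as a first step towards models such as (1.1), and proposed using increments in place of the unobservable jumps. Discretely sampled Lévy processes were subsequently treated in [6, 7, 16, 18], among others.

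Much less is known when the clock is unknown. Figueroa-López [8, 9] proved consistency and central limit theorems at high frequency, when the clock is driven by an independent ergodic diffusion. Limit theorems for the jumps of other semimartingales are given in [13] and [21], under sufficient conditions linking $\Delta$ and $T$. At low frequency, Belomestny [1] obtained rates of convergence, with lower bounds, when the law of the clock is known or when $L$ has at least two independent coordinates. He showed that in dimension one the law of a single increment does not identify the model, and mentioned absolute continuity of the clock as a possible remedy. To the best of our knowledge, the optimal rates and the identifiability of the one-dimensional model with an unknown clock have remained open.

We obtain three results.

- Theorem 4.1 gives the minimax risk for adapted clocks and for independent clocks, with no logarithmic gap and no relation imposed between $T$ and $\Delta$. The upper bound for adapted clocks holds for general Itô semimartingales.
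- Theorem 4.2 shows that a sample from (1.1) can have *exactly* the law of a sample from a Lévy process with a differently shaped Lévy density. This happens even when $r$ is Lipschitz, independent of $L$, and confined to $[1,2]$.
- Theorem 5.1 shows that among independent clocks driven by reversible ergodic Markov processes, the whole model is identified at any fixed $\Delta$. This covers every stationary ergodic scalar diffusion, including the square-root clock of [3], and every Lévy process other than a pure drift.

Several ideas are borrowed. The model selection step follows [2] and [10]. Richardson extrapolation across sampling steps was applied to diffusions in [19], and polynomial small-time expansions for Lévy processes appear in [11]. Minimax risks over semimartingales with bounded characteristics were studied, for the volatility, in [14]. Power series in weighted convolution algebras go back at least to [5]. That reversibility prevents aliasing for an *observed* Markov process is explained in [12]. In our setting the Markov process is hidden behind an unknown Lévy process.

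The paper is organized as follows. Sections 2 and 3 construct the estimator and bound its risk. Section 4 gives the minimax rates, and Section 5 treats Markov clocks. All proofs are in Section 6.

## 2. An estimation method based on several time scales

Fix $\alpha\ge1$, $\beta\in(1,2]$, $H\in[0,1]$, $K>0$ and an integer $J\ge3$. The value $J=3$ suffices everywhere except in Proposition 5.2. The window of estimation is a compact interval $D\subset\mathbb R\setminus\{0\}$. Choose $\delta\in(0,1/2)$ with $\operatorname{dist}(D,0)\ge(3J+6)\delta$. Let $D_j$ be the closed $j\delta$-neighborhood of $D$, and let $U=\{|x|\ge\delta\}$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, $\|\cdot\|_D$ for the norm of $L^2(D)$, and $\mathcal Fg(u)=\int e^{iux}g(x)dx$. The Sobolev space $W^\alpha$ has squared norm $(2\pi)^{-1}\int(1+u^2)^\alpha|\mathcal Fg|^2$. The space $W^\alpha(U)$ consists of the restrictions to $U$, with the quotient norm.

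Consider a triplet $\theta=(b,c,\nu)$ of drift, Gaussian variance and Lévy measure, relative to the truncation $x1_{|x|\le1}$. We always require $c=0$ when $\beta<2$. If $\nu$ has density $s$ on $U$, put

$$(2.1)\qquad |||\theta|||=|b|+|c|+\int(1\wedge|x|^\beta)\,|\nu|(dx)+\|s\|_{W^\alpha(U)} .$$

The same definition applies to differences of triplets.

**Assumption 1.** $X$ is an Itô semimartingale for a filtration $(\mathcal G_t)$, with $X_0=0$. Its differential characteristics $\theta_t=(b_t,c_t,\nu_t)$ (see [15]) satisfy, for all $t,u\ge0$,
$$|||\theta_t|||\le K,\qquad |||\theta_t-\theta_u|||\le 2K|t-u|^H .$$

Let $\mathcal P$ be the class of these processes. When $H=0$, only boundedness is required. We single out two subclasses.

- $\mathcal P_{\rm ad}$ (*adapted clocks*): $\theta_t=r_t\theta$ for a deterministic triplet with $|||\theta|||\le K/2$, where $0\le r_t\le2$ and $|r_t-r_u|\le2|t-u|^H$.
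- $\mathcal P_{\rm ind}$ (*independent clocks*): the members of $\mathcal P_{\rm ad}$ of the form (1.1) with $r$ independent of $L$.

Let $s_t$ be the density of $\nu_t$ on $U$. The function to be estimated is

$$(2.2)\qquad \bar s=\frac1T\int_0^Ts_t\,dt .$$

**Remark 2.1.** In (1.1), $\bar s=(\tau_T/T)\,s$. A constant factor can always be moved between $r$ and $\theta$, and $\bar s$ is unaffected by this choice. For a Lévy process, $\bar s=s$.

We observe $X_{k\Delta}$ for $k\le n$, where $\Delta\le1\le T=n\Delta$ and $n$ is a multiple of $2^{J-1}$. For $0\le j<J$, divide $[0,T]$ into consecutive intervals of length $2^j\Delta$, called the *cells of level $j$*. Let $\mathcal I_j$ be the set of these cells, and let $X(I)$ be the increment of $X$ over $I$. Define weights by the Vandermonde system

$$(2.3)\qquad \sum_{j=0}^{J-1}w_j=1,\qquad\sum_{j=0}^{J-1}w_j2^{ij}=0\quad(1\le i<J).$$

For $J=3$ they are $8/3,\,-2,\,1/3$. Our basic statistic is

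$$(2.4)\qquad \hat I(f)=\frac1T\sum_{j=0}^{J-1}w_j\sum_{I\in\mathcal I_j}f(X(I)).$$

Fix a smooth function $0\le\chi\le1$, equal to $1$ on $D$ and supported in the interior of $D_1$. Let $\mathcal S_m$ be the space of real trigonometric polynomials on $D_1$ of degree at most $m$. Let $\varphi_1,\dots,\varphi_{2m+1}$ be an orthonormal basis of $\mathcal S_m$, and $\Pi_m$ the orthogonal projection onto it. The *projection estimator* of $\chi\bar s$, and hence of $\bar s$ on $D$, is

$$(2.5)\qquad \hat s_m=\sum_{i=1}^{2m+1}\hat I(\chi\varphi_i)\,\varphi_i .$$

## 3. Model selection and risk bound

Let $\mathcal M$ be the set of $m\in\{1,2,4,\dots\}$ with $m\le T\wedge\Delta^{-1/\beta}$. The *penalized projection estimator* is $\tilde s=\hat s_{\hat m}$, where
$$\hat m=\operatorname{argmin}_{m\in\mathcal M}\{-\|\hat s_m\|^2+\operatorname{pen}(m)\}.$$

**Theorem 3.1.** *There is a constant $A_0$, not depending on $\alpha$, $T$ or $\Delta$, such that for $A\ge A_0$*

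$$(3.1)\qquad \mathbb E\|\tilde s-\bar s\|_D^2\le\min_{m\in\mathcal M}\Big\{3\,\mathbb E\|\chi\bar s-\Pi_m(\chi\bar s)\|^2+4\operatorname{pen}(m)\Big\}+C\Big(\frac{\log 2T}T+\Delta^{2\alpha/\beta}+e_\Delta\Big)$$

*in each of the following cases:*

**(a)** $X\in\mathcal P$, $\ \operatorname{pen}(m)=A\,(m/T+\Delta^{2+2H}m^{2\beta})$ *and* $e_\Delta=\Delta^{2H+2/\beta}$;

**(b)** $X\in\mathcal P_{\rm ind}$, $\ \operatorname{pen}(m)=A\,m/T$ *and* $e_\Delta=\Delta^{2+4H}$.

*The constant $C$ depends only on $\alpha,\beta,K,J,D,\delta,\chi$. Both $A_0$ and $C$ grow at most polynomially in $K$.*

The second term of the penalty in (a) has no counterpart for Lévy processes. It accounts for a clock that responds to the size of a jump before the next observation is taken.

## 4. Minimax rates of convergence

For a class $\mathcal Q$ of processes, let
$$\mathcal R(\mathcal Q)=\inf_{\check s}\sup_{X\in\mathcal Q}\mathbb E\|\check s-\bar s\|_D^2,$$
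where the infimum is over all estimators based on $X_\Delta,\dots,X_{n\Delta}$. Here is our first main result.

**Theorem 4.1.** *There is $\Delta_0>0$ such that the following hold uniformly in $\Delta\le\Delta_0$ and $T\ge1$.*

**(a)** *If $\alpha\ge\beta H$, then*

$$(4.1)\qquad \mathcal R(\mathcal P)\asymp\mathcal R(\mathcal P_{\rm ad})\asymp T^{-\frac{2\alpha}{2\alpha+1}}+\Delta^{\frac{2\alpha(1+H)}{\alpha+\beta}}+\Delta^{2H+\frac2\beta}.$$

**(b)** *If $\alpha\ge\beta(1+2H)$, then*

$$(4.2)\qquad \mathcal R(\mathcal P_{\rm ind})\asymp T^{-\frac{2\alpha}{2\alpha+1}}+\Delta^{2+4H}.$$

*The upper bounds are attained by the estimators of Theorem 3.1, for any fixed $A\ge A_0$.*

The condition in (a) is automatic when $H\le1/2$. For smaller values of $\alpha$, (3.1) remains valid, but we do not claim that it is sharp.

The theorem says exactly how often one must sample. The continuous-time rate of [10] is attainable if and only if $\Delta=O(T^{-\gamma})$, where
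$$\gamma=\frac1{2\alpha+1}\max\Big\{\frac{\alpha+\beta}{1+H},\frac{\alpha\beta}{1+\beta H}\Big\}\ \text{ in (a)},\qquad \gamma=\frac{\alpha}{(2\alpha+1)(1+2H)}\ \text{ in (b)}.$$

The terms that do not decrease with $T$ have the following origin.

**Theorem 4.2.** *There are $c_0,\Delta_0>0$ with the following property. Let $\Delta\le\Delta_0$, and let $\varrho$ be any of*
$$\text{(i)}\ \ \Delta^{\alpha(1+H)/(\alpha+\beta)},\qquad\text{(ii)}\ \ \Delta^{H+1/\beta},\qquad\text{(iii)}\ \ \Delta^{1+2H}.$$
*There exist $X\in\mathcal P_{\rm ad}$, with $1\le r\le2$ and underlying Lévy density $s$, and a Lévy process $L^\circ\in\mathcal P_{\rm ind}$, with Lévy density $s^\circ$, such that*
$$(X_{k\Delta})_{k\ge0}\overset{d}{=}(L^\circ_{k\Delta})_{k\ge0}\qquad\text{and}\qquad\inf_{\lambda\in\mathbb R}\|s^\circ-\lambda s\|_D\ge c_0\varrho .$$
*In case* (iii), $X\in\mathcal P_{\rm ind}$.

In (i), the clock accelerates after jumps of certain sizes, and so blurs those jumps selectively. In (ii), it accelerates preferentially after small upward moves, so that large jumps appear shifted. In (iii), its fluctuations alter the frequency of double jumps. By rescaling time, identifiability fails for every $\Delta>0$. Thus absolute continuity of the clock is not by itself sufficient.

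**Remark 4.3.** For adapted clocks, one cannot adapt to $\alpha$ and $H$ simultaneously. Take $\beta=2$ and $T\ge\Delta^{-3/2}$. For both $(\alpha,H)=(2,0)$ and $(\alpha,H)=(1,1/2)$, the risk (4.1) is of order $\Delta$. Now apply Theorem 4.2(i) with $(\alpha,H)=(1,0)$. In its proof $s$ is a fixed smooth function, which may be taken small, so $X$ belongs to the first class. The Lévy process $L^\circ$ belongs to the second. Every estimator therefore has risk at least of order $\Delta^{2/3}$ on one of the two classes. A similar obstruction occurs in density estimation under contamination [17].

The deterministic bounds on the clock can be removed at a small cost.

**Corollary 4.4.** *Let $X$ have characteristics $r_t\theta$, with $|||\theta|||<\infty$, and let $H>0$. Suppose that the $H$-Hölder norms of $r$ on the intervals $[k,k+1]$ have moments of all orders, bounded in $k$. Fix $\eta>0$ and take $A=n^\eta$. Under the respective conditions on $\alpha$, the risk of $\tilde s$ is at most $Cn^\eta$ times the right side of (4.1), or of (4.2) if the clock is independent and penalty* (b) *is used.*

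This applies to the stationary square-root clock for every $H<1/2$. It also applies to a rough clock $r=e^G$, with $G$ stationary Gaussian, for every $H$ below the Hölder exponent of $G$.

## 5. Identification under Markov clocks

The clocks of Theorem 4.2 are tuned to the sampling grid. We now show that a qualitative assumption removes the ambiguity. In Theorem 5.1, Assumption 1 is not in force and $\Delta>0$ is arbitrary.

**Assumption 2.** $X$ is given by (1.1), where $L$ is not a pure drift and $r_t=g(Z_t)$. Here $Z$ is a measurable stationary Markov process on an arbitrary state space, independent of $L$, with marginal law $\pi$. The process $Z$ is reversible, its semigroup is strongly continuous on $L^2(\pi)$, and its only invariant functions are the constants. Finally, $g\ge0$ and $\int g\,d\pi=1$.

The last condition fixes the scale discussed in Remark 2.1. Stationary ergodic diffusions on an interval are reversible, and so are vectors of independent such diffusions. The assumption therefore covers multi-factor clocks with an unknown number of factors.

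**Theorem 5.1.** *Let $X=L(\tau)$ and $X^\circ=L^\circ(\tau^\circ)$ satisfy Assumption 2. If $(X_{k\Delta})_{k\ge0}\overset d=(X^\circ_{k\Delta})_{k\ge0}$ for some $\Delta>0$, then $L\overset d=L^\circ$ and $\tau\overset d=\tau^\circ$ as processes in continuous time.*

No moment, smoothness or activity condition is placed on $L$. The theorem is qualitative, and we do not give a rate at fixed $\Delta$. At high frequency, regularity of the *law* of the clock removes the term $\Delta^{2+4H}$.

**Proposition 5.2.** *Let $X\in\mathcal P_{\rm ind}$ and $J\ge\alpha/\beta$. Suppose that $r$ is stationary and strongly mixing with integrable mixing coefficients, and that $t\mapsto\mathbb E\tau_t^i$ is $C^{J+1}$ on $[0,\infty)$ for $2\le i\le J$. Then the estimator of Theorem 3.1(b) has risk $O(T^{-2\alpha/(2\alpha+1)}+\Delta^{2\alpha/\beta})$.*

## 6. Proofs

### 6.1. Proof of the risk bound

Every constant in this subsection grows at most polynomially in $K$. Dependence on $\alpha$ enters only through Lemma 6.3. Put $\ell=\Delta^{1/\beta}$. For a possibly signed triplet $\vartheta=(b,c,\nu)$, let
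$$\mathcal A_\vartheta g(y)=bg'(y)+\tfrac c2g''(y)+\int\{g(y+x)-g(y)-xg'(y)1_{|x|\le1}\}\,\nu(dx).$$
Since $\min(2z,z^2)\le2z^\beta$ for $z\ge0$, Taylor's formula gives, for real $m\ge1$,

$$(6.1)\qquad \|\mathcal A_\vartheta g\|_\infty\le2\,|||\vartheta|||\,m^\beta\max_{j\le2}m^{-j}\|g^{(j)}\|_\infty .$$

Only the first three terms of (2.1) are needed here.

A *test function of order* $m\in\mathcal M$ is a function $f=\chi g$ with $g\in\mathcal S_m$ and $\|g\|=1$. It satisfies $\|f^{(j)}\|\le Cm^j$ for $j\le3$, and $\|f\|_\infty\le C\sqrt m$. Note that $m\ell\le1$. Let $f^*$ be the uncentered Hardy–Littlewood maximal function of
$$f_0=|f|+|f'|/m+|f''|/m^2 .$$

**Lemma 6.1.** *Let $Y$ be an Itô semimartingale with $Y_0=0$, whose characteristics have norm at most $K$.*

(i) *For every finite stopping time $\sigma$, $t>0$ and $0<d\le1$,*
$$\mathbb P\Big(\sup_{u\le t}|Y_{\sigma+u}-Y_\sigma|\ge d\,\Big|\,\mathcal G_\sigma\Big)\le Ct\,d^{-\beta}.$$

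(ii) *For $t\le2^J\Delta$ and every test function $f$,*
$$\mathbb E[1\wedge|Y_t|\mid\mathcal G_0]\le C\ell,\qquad\mathbb E[f^*(Y_t)^21_{D_2}(Y_t)\mid\mathcal G_0]\le C\Delta .$$

*Proof.* (i) Take a smooth $0\le g\le1$ with $g(0)=0$ and $g=1$ outside $(-1/2,1/2)$. Apply Itô's formula to $g((Y_{\sigma+u}-Y_\sigma)/d)$, stop when $|Y_{\sigma+u}-Y_\sigma|$ first exceeds $d/2$, and use (6.1) with $m=1/d$.

(ii) We work conditionally on $\mathcal G_0$. The first bound follows by integrating (i), because $\beta>1$ gives $\int_0^1(1\wedge C\Delta x^{-\beta})dx\le C\ell$. For the second, we first prove that

$$(6.2)\qquad \mathbb P(Y_t\in I)\le C\Delta\ell\quad\text{for every interval }I\subset D_2\text{ of length at most }\ell .$$

Let $\sigma=\inf\{u:|Y_u|>\delta\}$ and $\Psi(x)=1\wedge C\Delta(x\wedge\delta)^{-\beta}$. By (i),
$$\mathbb P(Y_t\in I)\le\mathbb E\big[1_{\sigma\le t}\Psi(\operatorname{dist}(Y_\sigma,I))\big].$$
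The event $\operatorname{dist}(Y_\sigma,I)\ge\delta$ contributes at most $C\Delta\,\mathbb P(\sigma\le t)\le C\Delta^2\le C\Delta\ell$. On the complementary event, $Y$ jumps at time $\sigma$ from $[-\delta,\delta]$ into $D_3$. The size of this jump lies in $D_4\subset U$, where the jump density is at most $K$, since $\|\cdot\|_\infty\le\|\cdot\|_{W^1}$. By the compensation formula, this event contributes at most
$$Kt\Big(\ell+2\int_0^\delta\Psi\Big)\le C\Delta\ell .$$
This proves (6.2).

Let $G(y)=\sup_{|z-y|\le\ell}f_0(z)$. On an interval $I$ of length $2\ell$, any $C^1$ function satisfies $\sup_Ig^2\le C(\ell^{-1}\int_Ig^2+\ell\int_Ig'^2)$. Apply this to $f,f',f''$ and integrate in $y$. As $m\ell\le1$, we get $\|G\|\le C$.

Let $MG$ be the maximal function of $G$. Translating intervals shows that $f^*(y)\le MG(y')$ whenever $|y-y'|\le\ell$. Partition $\mathbb R$ into intervals $I$ of length $\ell$. By (6.2) and the $L^2$ maximal inequality,
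$$\mathbb E[f^*(Y_t)^21_{D_2}(Y_t)]\le C\Delta\sum_I\ell\sup_I(f^*)^2\le C\Delta\|MG\|^2\le C\Delta.\qquad\square$$

The next lemma bounds the cost of freezing the characteristics.

**Lemma 6.2.** *Let $X\in\mathcal P$ and $I=[t_1,t_1+t]\subset[t_0,t_0+2^J\Delta]$. Let $(P_u)$ be the semigroup of the Lévy process with triplet $\theta_{t_0}$. For every test function $f$ of order $m$,*
$$\Big|\mathbb E\Big[f(X(I))-\int_I\langle f,s_u-s_{t_0}\rangle du\,\Big|\,\mathcal G_{t_0}\Big]-P_tf(0)\Big|\le C\Delta^{1+H}(\ell+\Delta m^\beta).$$

*Proof.* Let $\vartheta$ be a signed triplet with density $s_\vartheta$ on $U$. We claim that

$$(6.3)\qquad |\mathcal A_\vartheta f(y)-\langle f,s_\vartheta\rangle|\le C|||\vartheta|||\,\Xi(y),$$

where
$$\Xi(y)=(1\wedge|y|)+\sqrt m\,1_{|y|>\delta}+m^\beta f^*(y)1_{D_2}(y).$$

If $|y|\le\delta$, then $f$ vanishes near $y$ and $\mathcal A_\vartheta f(y)=\int f(z)s_\vartheta(z-y)dz$. The left side of (6.3) is then at most $|y|\,\|s_\vartheta'\|_{L^2(D_2)}$.

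If $|y|>\delta$, we bound $|\langle f,s_\vartheta\rangle|$ by $|||\vartheta|||$. When $y\notin D_2$, the function $f$ vanishes on $[y-\delta,y+\delta]$, so $|\mathcal A_\vartheta f(y)|\le C|||\vartheta|||\sqrt m$. When $y\in D_2$, use $|f^{(j)}(y)|\le m^jf^*(y)$ and
$$|f(y+x)-f(y)-xf'(y)|\le\min(2m|x|,m^2x^2)f^*(y)\le2(m|x|)^\beta f^*(y),$$
and bound the integrand by $2\|f\|_\infty$ for $|x|>1$. This proves (6.3).

Now work conditionally on $\mathcal G_{t_0}$. Put $Y_u=X_{t_1+u}-X_{t_1}$ and $\vartheta_u=\theta_{t_1+u}-\theta_{t_0}$, so that $|||\vartheta_u|||\le C\Delta^H$. Let $L$ be a conditionally independent Lévy process with triplet $\theta_{t_0}$. Itô's formula for $P_{t-u}f(Y_u)$ gives
$$\mathbb Ef(Y_t)-P_tf(0)=\int_0^t\mathbb E[\mathcal A_{\vartheta_u}P_{t-u}f(Y_u)]du=\int_0^t\mathbb E[\mathcal A_{\vartheta_u}f(Y_u+L_{t-u})]du .$$
The variable $Y_u+L_{t-u}$ is the value at time $t$ of a process that follows $Y$ up to time $u$ and the increments of $L$ afterwards. Lemma 6.1 applies to this process. Together with the Cauchy–Schwarz inequality, it gives $\mathbb E\,\Xi(Y_u+L_{t-u})\le C(\ell+\Delta m^\beta)$. Insert this in (6.3) and integrate over $u$. $\square$

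**Lemma 6.3.** *Let $L$ be a Lévy process with $|||\theta|||\le K$ and density $s$ on $U$, and let $f$ be a test function. There are numbers $\gamma_i$, not depending on $t$, with $|\gamma_i|\le C\Delta^{(i-1)\wedge(\alpha/\beta)}$, such that for $0\le t\le2^J\Delta$*
$$\Big|\mathbb Ef(L_t)-t\langle f,s\rangle-\Delta\sum_{i=2}^J\gamma_i\,(t/\Delta)^i\Big|\le C\Delta\cdot\Delta^{J\wedge(\alpha/\beta)}.$$

*Proof.* Let $p$ be $s$ multiplied by a smooth cutoff with values in $[0,1]$, equal to $0$ on $[-\delta,\delta]$ and to $1$ outside $[-2\delta,2\delta]$. Then $\|p\|_{W^\alpha}+\int p\le C$. Write $L=V+N$ with independent summands, where $N$ is compound Poisson with Lévy density $p$ and the jumps of $V$ are at most $2\delta$ in size.

Consider the successive times at which $V$ has moved by more than $\delta$. Each such move is at most $3\delta$, so $V$ needs at least $J+2$ of them to reach $D_1$. By Lemma 6.1(i) and the strong Markov property,
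$$|\mathbb Ef(V_t)|\le C\sqrt m\,\Delta^{J+2}\le C\Delta^{J+1}.$$
We may therefore discard the event that $N$ has no jump in $[0,t]$.

Let $\psi$ be the characteristic exponent of $L$. The remaining part of the law of $L_t$ has Fourier transform
$$e^{t\psi}-e^{t(\psi-\mathcal Fp)}=t\,\mathcal Fp\int_0^1e^{t\psi_v}dv,\qquad\psi_v=\psi-v\mathcal Fp .$$
The function $\psi_1$ is the exponent of $V$ minus $\int p$, so $\operatorname{Re}\psi_v\le0$ for $0\le v\le1$. By (6.1), $\Delta|\psi_v(u)|\le Cz$, where $z=\Delta(1+|u|)^\beta$. Use Taylor's formula where $z\le1$, and $|e^{t\psi_v}-1|\le2$ elsewhere. The transform becomes
$$t\,\mathcal Fp+1_{z\le1}\,\mathcal Fp\sum_{i=2}^J\frac{t^i}{(i-1)!}\int_0^1\psi_v^{i-1}dv+O\big(\Delta|\mathcal Fp|(1\wedge z)^J\big).$$
For every $k\ge1$, $\|(1\wedge z)^k\mathcal Fp\|\le C\Delta^{k\wedge(\alpha/\beta)}$. The lemma now follows from Plancherel's identity, since $\|f\|\le1$ and $\langle f,p\rangle=\langle f,s\rangle$. $\square$

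**Proof of Theorem 3.1.** Put $v=\chi\bar s$ and $v_m=\Pi_mv$. Let $B_1,B_2,\dots$ be the cells of level $J-1$, and let $\mathbb E_k$ denote conditional expectation at the left endpoint of $B_k$. In case (b) we include the whole path of $r$ in $\mathcal G_0$. Define
$$\zeta_k(f)=\sum_jw_j\sum_{I\in\mathcal I_j,\,I\subset B_k}\Big\{f(X(I))-\int_I\langle f,s_u\rangle du\Big\},\qquad F_k=\sum_i\zeta_k(\chi\varphi_i)\varphi_i .$$
Since $\sum w_j=1$, we have $\hat s_m-v_m=T^{-1}\sum_kF_k$. Also $\langle F_k,g\rangle=\zeta_k(\chi g)$ for $g\in\mathcal S_m$.

*Step 1: the conditional means.* Put $d_m=\|T^{-1}\sum_k\mathbb E_kF_k\|$.

In case (a), apply Lemma 6.2 to each cell in $B_k$, with $t_0$ the left endpoint of $B_k$. Then apply Lemma 6.3 to $\theta_{t_0}$. The terms in $\gamma_i$ cancel, because by (2.3)
$$\sum_jw_j\sum_{I\in\mathcal I_j,\,I\subset B_k}(|I|/\Delta)^i=2^{J-1}\sum_jw_j2^{j(i-1)}=0,\qquad 2\le i\le J.$$
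Taking the supremum over test functions, we obtain

$$(6.4)\qquad d_m\le C_1\Delta^{1+H}m^\beta+C(\Delta^{H+1/\beta}+\Delta^{\alpha/\beta}),$$

where $C_1$ does not depend on $\alpha$.

In case (b), let $\tau(I)=\int_Ir_u\,du\le2^J\Delta$. Given $r$ and the past, $X(I)$ has the law of $L$ at time $\tau(I)$. Lemma 6.3 gives

$$(6.5)\qquad d_m\le C\sum_{i=2}^J\Delta^{(i-1)\wedge(\alpha/\beta)}|\Gamma_i|+C\Delta^{J\wedge(\alpha/\beta)},\qquad\Gamma_i=\frac1n\sum_jw_j\sum_{I\in\mathcal I_j}\Big(\frac{\tau(I)}\Delta\Big)^i .$$

For $I\subset B_k$, write $\tau(I)=|I|(\bar r_k+\epsilon_I)$, where $\bar r_k$ is the mean of $r$ on $B_k$. Then $|\epsilon_I|\le C\Delta^H$, and the $\epsilon_I$ sum to zero over the cells of any one level in $B_k$. Expand $\Gamma_i$ in powers of the $\epsilon_I$. The terms of order zero cancel by (2.3), and those of order one sum to zero. Hence $|\Gamma_i|\le C\Delta^{2H}$. Since $J\ge3\ge1+2H$,

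$$(6.6)\qquad d_m\le C(\Delta^{1+2H}+\Delta^{\alpha/\beta}).$$

*Step 2: the fluctuations.* Let $\xi_k=F_k-\mathbb E_kF_k$ and $M_k=\sum_{i\le k}\xi_i$, with terminal value $M$. We have $\|\xi_k\|\le C\sqrt m$. By Lemma 6.1(ii), $\mathbb E_k\langle\xi_k,g\rangle^2\le C\Delta\|g\|^2$ for $g\in\mathcal S_m$, and so $\mathbb E_k\|\xi_k\|^2\le C\Delta m$. The variable
$$W=\|M\|^2-\sum_k\mathbb E_k\|\xi_k\|^2=\sum_k\big\{\|\xi_k\|^2-\mathbb E_k\|\xi_k\|^2+2\langle M_{k-1},\xi_k\rangle\big\}$$
is a sum of martingale differences. As $\mathbb E\|M_k\|^2\le CTm$ and $m\le T$,
$$\mathbb EW^2\le C(Tm^2+T^2m)\le CT^2m .$$
The inequality $(W-mT)_+\le W^2/(4mT)$ now yields

$$(6.7)\qquad \|M/T\|^2\le C_2\,m/T+R_m,\qquad R_m\ge0,\qquad\mathbb ER_m\le C/T,$$

where $C_2$ does not depend on $\alpha$.

The set $\mathcal M$ has at most $1+\log_2T$ elements. By (6.4), (6.6) and (6.7), if $A\ge A_0:=16(C_1^2+C_2)$, then

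$$(6.8)\qquad \|\hat s_m-v_m\|^2\le\tfrac14\operatorname{pen}(m)+R\qquad\text{for all }m\in\mathcal M .$$

Here $R\ge0$ does not depend on $m$, and $\mathbb ER\le C(T^{-1}\log2T+\Delta^{2\alpha/\beta}+e_\Delta)$.

*Step 3: model selection.* The estimator $\hat s_m$ minimizes $\|g\|^2-2\hat I(\chi g)$ over $\mathcal S_m$, with minimum $-\|\hat s_m\|^2$. Compare the penalized criterion at $\tilde s$ and at $v_m$, as in Lemma 7.1 of [10]. With $m'=m\vee\hat m$, this gives
$$\|\tilde s-v\|^2\le\|v-v_m\|^2+2\langle\hat s_{m'}-v_{m'},\tilde s-v_m\rangle+\operatorname{pen}(m)-\operatorname{pen}(\hat m).$$
By (6.8), the cross term is at most
$$\operatorname{pen}(m)+\operatorname{pen}(\hat m)+4R+\tfrac12\|\tilde s-v\|^2+\tfrac12\|v-v_m\|^2 .$$
Thus $\|\tilde s-v\|^2\le3\|v-v_m\|^2+4\operatorname{pen}(m)+8R$. Take expectations and recall that $v=\bar s$ on $D$. $\square$

### 6.2. Proof of Theorem 4.2

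Let $\kappa$ be the probability density proportional to $(1+x^2)^{-\lceil\alpha\rceil-3}$, and let $\kappa_h(x)=\kappa(x/h)/h$ for $h\le1$. Splitting the convolution integral at $|y|=|x|/2$ gives $\kappa_h*\kappa_h\le C\kappa_h$ and $\kappa_h*\kappa\le C\kappa$. Hence the norms
$$N_h(f)=\max_{0\le j\le\lceil\alpha\rceil}\sup_x\frac{h^j|f^{(j)}(x)|}{\kappa_h(x)}$$
satisfy

$$(6.9)\qquad N_h(f*g)\le CN_h(f)N_h(g),\qquad N_1(f*g)\le CN_h(f)N_1(g).$$

Convolution power series therefore converge on functions of small norm. The same holds for the norm $\sup|f|/\kappa$.

Below, $a>0$ is a small constant, $C$ depends on neither $a$ nor $\Delta$, and limits are taken as $\Delta\to0$ with $a$ fixed.

*The clock.* Let $\varepsilon=\Delta^H/16$, and let $w$ be the tent function supported on $[1/2,1]$ with integral one. Given $\{0,1\}$-valued variables $\eta_k$ that are known at time $(k+\frac12)\Delta$, put
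$$r_t=1+\varepsilon\sum_{k\ge0}\eta_k\,w(t/\Delta-k),\qquad X_t=L_t+L'\Big(\int_0^t(r_u-1)du\Big).$$
Here $L$ and $L'$ are independent symmetric Lévy processes with the same triplet $\theta=(0,c,\nu)$ and exponent $\psi$. Then $1\le r\le2$ and $|r_t-r_u|\le|t-u|^H$, and $X$ has characteristics $r_t\theta$. In each case below $|||\theta|||\le Ca$, so $X\in\mathcal P_{\rm ad}$ when $a$ is small.

In cases (i) and (ii) we choose an integrable function $\mu$ with $0\le\mu(x)dx\le\frac\Delta2\nu(dx)$. Mark the jumps of $L$ in the first half of each sampling interval independently, so that the sizes of the marked jumps form a Poisson process with intensity $\mu$. Let $\eta_k=1$ if the $k$th interval contains a marked jump.

Marked and unmarked jumps are independent, so $\mathbb E[e^{iuL_\Delta};\eta_0=0]=e^{\Delta\psi(u)-\mathcal F\mu(u)}$. The increments of $X$ are therefore i.i.d., with characteristic function

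$$(6.10)\qquad e^{\Delta\psi}(1+q),\qquad q=(1-e^{-\mathcal F\mu})(e^{\varepsilon\Delta\psi}-1).$$

Suppose that $\log(1+q)=\Delta\mathcal Fg$ for a real function $g$ with $\int(1+|x|)|g|<\infty$ and $\nu+g\,dx\ge0$. Since $q(0)=q'(0)=0$, we have $\int g=\int xg=0$. Then $\psi+\mathcal Fg$ is the exponent of a Lévy process $L^\circ$ with triplet

$$(6.11)\qquad \theta^\circ=\Big(-\int_{|x|>1}xg(x)dx,\ c,\ \nu+g\,dx\Big),$$

and the sampled processes $X$ and $L^\circ$ have the same law. It remains to find $g$, to check that $|||\theta^\circ|||\le Ca$, and to prove the separation.

*Case (i).* Let $m=\Delta^{-(1+H)/(\alpha+\beta)}$, so that $\varrho=m^{-\alpha}=16\,\varepsilon\Delta m^\beta$. Let $L$ be the sum of a compound Poisson process with Lévy density $a\kappa$ and an independent process $V$. The exponent of $V$ is
$$-au^2/2\quad\text{if }\beta=2,\qquad -a(m/\pi)^\beta\big(1-\cos(\pi u/m)\big)\quad\text{if }\beta<2 .$$
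In the second case $V$ has jumps $\pm\pi/m$. For small $\Delta$, then, $s=a\kappa$ on $U$ and $|||\theta|||\le Ca$. Take
$$\mu(x)=a^2\Delta\,\kappa(x)(1+\cos mx).$$

The moments of $V_{\varepsilon\Delta}$ are bounded uniformly, and $\kappa(x-y)\le C\kappa(x)(1+y^2)^{\lceil\alpha\rceil+3}$. Together with $\kappa*\kappa\le C\kappa$, this gives $\mathbb E\kappa(x-L_{\varepsilon\Delta})\le C\kappa(x)$. Thus $q$ is the Fourier transform of a function bounded by $Ca^2\Delta\kappa$. The logarithmic series then defines $g$, with $|g|\le Ca^2\kappa\le a\kappa$. This gives positivity.

Next, (6.10) and $\psi\le0$ give
$$|\mathcal Fg|\le C\varepsilon|\psi\mathcal F\mu|,\qquad|\mathcal Fg-\varepsilon\psi\mathcal F\mu|\le C\varepsilon|\psi\mathcal F\mu|\,(|\mathcal F\mu|+\varepsilon\Delta|\psi|).$$
Here $|\psi(u)|\le Ca(1+|u|)^\beta$, the function $\mathcal F\kappa$ decays exponentially, and
$$\mathcal F\mu(u)=a^2\Delta\big\{\mathcal F\kappa(u)+\tfrac12\mathcal F\kappa(u-m)+\tfrac12\mathcal F\kappa(u+m)\big\}.$$
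Consequently $\|g\|_{W^\alpha}\le Ca^3\varepsilon\Delta m^{\alpha+\beta}\le Ca^3$, so $|||\theta^\circ|||\le Ca$. Likewise $\|\mathcal Fg-\varepsilon\psi\mathcal F\mu\|\le C\varrho(\Delta+\varrho)=o(\varrho)$.

For each fixed $u$, $m^{-\beta}\psi(u)\to0$, while $m^{-\beta}\psi(u\pm m)$ tends to a negative constant that does not depend on $u$. By dominated convergence, there is $c_1>0$ such that
$$\|\varrho^{-1}g+c_1\kappa\cos(m\,\cdot)\|\to0 .$$
By the Riemann–Lebesgue lemma, the distance in $L^2(D)$ from $\kappa\cos(m\,\cdot)$ to the multiples of $\kappa$ tends to $\|\kappa\|_D/\sqrt2$. This proves (i).

*Case (ii).* Let $h=\Delta^{1/\beta}$, so that $\varrho=16\varepsilon h\ge h^3$. Let $L$ be compound Poisson with Lévy density $s=a\kappa+a\kappa_h/\Delta$, and take
$$\mu(x)=a^2\kappa_h(x-h).$$
Then $N_h(\mu)\le Ca^2$, so $\mu\le\Delta s/2$ for small $a$. We have $\Delta^{-1}\int|x|^\beta\kappa_h\le C$. The exponent in $\kappa$ was chosen so that

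$$(6.12)\qquad \Delta^{-1}h^{-\lceil\alpha\rceil}\kappa_h\le Ch^4\kappa\quad\text{on }\{|x|\ge\delta/2\}.$$

In particular $|||\theta|||\le Ca$.

Put $t=a\varepsilon\Delta$, $B=1-e^{-\mathcal F\mu}$ and $E=\exp\{a\varepsilon(\mathcal F\kappa_h-1)-t\}$. Then $e^{\varepsilon\Delta\psi}=Ee^{t\mathcal F\kappa}$, and
$$1+q=\{1+B(E-1)\}\{1+(e^{t\mathcal F\kappa}-1)\mathcal Fk\},\qquad\text{where }\ \mathcal Fk=\frac{BE}{1+B(E-1)} .$$
By (6.9), $k$ is a function with $N_h(k)\le Ca^2$. The logarithms of the two factors are $\Delta\mathcal Fg_0$ and $\Delta\mathcal Fg_1$, where
$$N_h(g_0)\le Ca^2/\Delta,\qquad N_1(g_1)\le Ca^3\varepsilon,\qquad N_1(g_1-a\varepsilon\,k*\kappa)\le C\varepsilon^2\Delta .$$
So $g=g_0+g_1$ satisfies $|g|\le s$ for small $a$. By (6.11) and (6.12), $|||\theta^\circ|||\le Ca$.

Since $\int x^2|k|\le Ch^2$, Taylor's formula gives $k*\kappa=k_0\kappa-k_1\kappa'+O(h^2)$ uniformly, with $k_j=\int x^jk(x)dx$. Now $E(0)=e^{-t}$, $E'(0)=0$ and $B'(0)=ia^2he^{-a^2}$. Differentiating $\mathcal Fk$ at zero yields
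$$k_1=\frac{a^2h\,e^{-a^2-t}}{\{1-B(0)(1-e^{-t})\}^2}\ge a^2h\,e^{-2}.$$
Each of $h^4$, $\varepsilon h^2$ and $\varepsilon^2\Delta$ is $o(\varrho)$, the last because $\beta>1$. Hence, uniformly on $D$,
$$s=a\kappa+o(\varrho),\qquad s^\circ=(1+\varepsilon k_0)s-a\varepsilon k_1\kappa'+o(\varrho).$$
The functions $\kappa$ and $\kappa'$ are linearly independent on $D$, so (ii) follows.

*Case (iii).* Let $L$ be compound Poisson with Lévy density $s=a\kappa$. Let the $\eta_k$ be fair coin tosses, independent of each other and of $L,L'$. Then $X$ has the law of a member of $\mathcal P_{\rm ind}$. Its increments are i.i.d., with characteristic function
$$\tfrac12e^{\Delta\psi}(1+e^{\varepsilon\Delta\psi})=e^{(1+\varepsilon/2)\Delta\psi}\cosh(\varepsilon\Delta\psi/2),\qquad\psi=a(\mathcal F\kappa-1).$$
Expand $\log\cosh y=y^2/2+O(y^4)$ in the algebra with norm $N_1$, with a unit adjoined. The characteristic function becomes $\exp\{\Delta\int(e^{iux}-1)s^\circ(x)dx\}$, where $s^\circ$ is even and, in the norm $N_1$,
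$$s^\circ=(1+\varepsilon/2)a\kappa+\tfrac18a^2\varepsilon^2\Delta\,(\kappa*\kappa-2\kappa)+O(\varepsilon^4\Delta^3).$$
For small $\Delta$ this function is positive, and $|||\theta^\circ|||\le Ca$.

Finally, $\kappa*\kappa$ is not a multiple of $\kappa$ on $D$. Otherwise real analyticity would give $\kappa*\kappa=\kappa$ on $\mathbb R$, which is impossible. As $\varepsilon^2\Delta=\varrho/256$, this proves (iii). $\square$

### 6.3. Proof of Theorem 5.1

Let $\mathbb H=\{\operatorname{Re}z>0\}$. For $z\in\overline{\mathbb H}$, define operators on complex $L^2(\pi)$ by
$$Q_t(z)f(x)=\mathbb E[e^{-z\tau_t}f(Z_t)\mid Z_0=x],\qquad Q(z)=Q_\Delta(z).$$
In $t$, they form a strongly continuous contraction semigroup. In $z$, they are holomorphic on $\mathbb H$ and strongly continuous on $\overline{\mathbb H}$. Reversibility gives $Q_t(z)^*=Q_t(\bar z)$. For real $z\ge0$ they are therefore self-adjoint and nonnegative, and

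$$(6.13)\qquad Q_t(z)=Q(z)^{t/\Delta}.$$

Put $\Lambda(z_1,\dots,z_k)=\langle Q(z_1)\cdots Q(z_k)1,1\rangle$. This is the joint Laplace transform of the first $k$ increments of the clock. Let $\phi=-\psi$, where $\psi$ is the exponent of $L$, and mark the objects of the second model by $\circ$. The hypothesis says that

$$(6.14)\qquad \Lambda(\phi(u_1),\dots,\phi(u_k))=\Lambda^\circ(\phi^\circ(u_1),\dots,\phi^\circ(u_k))$$

for all $k$ and all real $u_1,\dots,u_k$. Neither Lévy process is a pure drift, so $\phi(u)$ and $\phi^\circ(u)$ lie in $\mathbb H$ for all $u$ outside a discrete set.

*Step 1: a real argument can be recovered from the values of $\Lambda$.* Let $z\ge0$. The numbers $\Lambda(z,\dots,z)$, with $k=1,2,\dots$ arguments, are the moments of the spectral measure $\varpi$ of $Q(z)$ at the vector $1$. This measure lives on $[0,1]$, so its moments determine it. By (6.13), $\mathbb Ee^{-z\tau_t}=\int x^{t/\Delta}\varpi(dx)$ for $t>0$.

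The variables $\tau_t/t$ have mean one. They are uniformly integrable, being averages of identically distributed integrable variables. Hence

$$(6.15)\qquad z=\lim_{t\downarrow0}\frac1t\Big(1-\int x^{t/\Delta}\varpi(dx)\Big).$$

This formula is the same in both models.

*Step 2: identification of the clock.* Let $\Phi(z)=(1-\Lambda(z))/\Delta$. Then $\Phi'(z)=\Delta^{-1}\mathbb E[\tau_\Delta e^{-z\tau_\Delta}]\to1$ as $z\to0$ in $\mathbb H$. Choose a half-disc $\Omega=\mathbb H\cap\{|z|<\epsilon\}$ on which the derivatives of both $\Phi$ and $\Phi^\circ$ are within $1/10$ of $1$. As $\Omega$ is convex, both maps are injective there. Call their inverses $F$ and $F^\circ$.

For $u$ in some interval $(0,u_0)$, both $\phi(u)$ and $\phi^\circ(u)$ lie in $\Omega$. By (6.14),
$$y(u):=\Phi(\phi(u))=\Phi^\circ(\phi^\circ(u)).$$
This is a nonconstant arc. Let $O$ be the connected component of $\Phi(\Omega)\cap\Phi^\circ(\Omega)$ that contains it.

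We claim that $O$ meets the real axis. Take $y_0=y(u)$ with $u$ small. If $y_0$ is not real, consider the segment from $y_0$ to $\operatorname{Re}y_0+|\operatorname{Im}y_0|$. Its direction is $\omega=e^{\pm i\pi/4}$. The solution of $\dot z=\omega/\Phi'(z)$ started at $\phi(u)$ has increasing real part and speed at most $2$. For small $u$ it therefore stays in $\Omega$ while $\Phi(z)$ traverses the segment. The same holds for $\Phi^\circ$, which proves the claim.

Thus $O$ contains a real interval. On that interval $F$ and $F^\circ$ are real, by injectivity and conjugate symmetry.

By (6.14), the identity
$$\Lambda(F(y_1),\dots,F(y_k))=\Lambda^\circ(F^\circ(y_1),\dots,F^\circ(y_k))$$
holds when all $y_j$ lie on the arc. The identity theorem, applied to one variable at a time, extends it to $O^k$. Take all $y_j$ equal to a real $y\in O$. Step 1 gives $F(y)=F^\circ(y)$, and hence $F=F^\circ$ on $O$. It follows that

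$$(6.16)\qquad \phi=\phi^\circ\ \text{ on }(0,u_0),\qquad\Lambda=\Lambda^\circ\ \text{ on }\overline{\mathbb H}^{\,k}\ \text{ for all }k .$$

Now approximate $x^{t/\Delta}$ uniformly on $[0,1]$ by polynomials. By (6.13) and (6.16), the numbers $\langle Q_{t_1}(z_1)\cdots Q_{t_k}(z_k)1,1\rangle$ agree in the two models for all $t_j>0$ and $z_j\ge0$. Therefore $\tau\overset d=\tau^\circ$.

*Step 3: identification of the whole exponent.* Let $\mathcal V$ be the closed span of the vectors $Q(z_1)\cdots Q(z_k)1$, for $k\ge0$ and $z_j\in\overline{\mathbb H}$. This space is invariant under every $Q_t(z)$: for real $z$ by (6.13), and then for all $z$ by analyticity.

Fix $u$ such that $v=\phi(u)$ and $v^\circ=\phi^\circ(u)$ are distinct points of $\mathbb H$. Apply (6.14) with one argument equal to $u$ and the others in $(0,u_0)$. By (6.16) and analytic continuation in the other arguments,
$$\Lambda(z_1,\dots,z_j,v,z_{j+1},\dots,z_k)=\Lambda(z_1,\dots,z_j,v^\circ,z_{j+1},\dots,z_k)$$
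for all $z_i\in\overline{\mathbb H}$. Since $Q(z)^*=Q(\bar z)$, this means that $Q(v)$ and $Q(v^\circ)$ have the same restriction $S$ to $\mathcal V$.

On $\mathcal V$, the operator $S$ commutes with $Q_t(v)$ and with $Q_t(v^\circ)$ for all $t$. For $0<\lambda<1$, we have the strong limit
$$\big\{Q_{\lambda\Delta/p}(v)\,Q_{(1-\lambda)\Delta/p}(v^\circ)\big\}^p\longrightarrow Q(\lambda v+(1-\lambda)v^\circ),\qquad p\to\infty .$$
Indeed, the left side is a conditional expectation with weight $\exp(-\int_0^\Delta v_p(t)r_t\,dt)$, where $v_p$ alternates rapidly between $v$ and $v^\circ$. The integral converges almost surely, and dominated convergence applies.

Thus $S$ commutes with $Q(z)$ for $z$ on a segment, hence for all $z\in\mathbb H$, and hence for $z=0$. So $S1$ is fixed by $Q(0)$ and, by (6.13), by the whole semigroup of $Z$. By Assumption 2, $Q(v)1=Q(v^\circ)1$ is a constant function.

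Suppose now that $\phi\ne\phi^\circ$. Take a maximal open interval on which they differ. It has a finite endpoint, where they agree, so one of the two functions is nonconstant on the interval. By the preceding argument, $Q(z)1$ is a constant function for uncountably many $z\in\mathbb H$, and therefore for all of them.

For real $z>0$, the measure $\varpi$ is then a point mass, and (6.15) gives $\mathbb Ee^{-z\tau_t}=e^{-zt}$. So $\tau_t=\tau_t^\circ=t$. Now (6.14) reads $e^{-\Delta\phi}=e^{-\Delta\phi^\circ}$, and continuity forces $\phi=\phi^\circ$. This contradiction completes the proof. $\square$

### 6.4. Remaining proofs

*Proof of Theorem 4.1.* The function $\chi\bar s$ is supported in the interior of $D_1$, and its periodic Sobolev norm of order $\alpha$ is at most $CK$. Therefore $\|\chi\bar s-\Pi_m(\chi\bar s)\|\le CKm^{-\alpha}$.

In (3.1), take for $m$ the largest power of two not exceeding
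$$T^{1/(2\alpha+1)}\wedge\Delta^{-(1+H)/(\alpha+\beta)}\ \text{ in (a)},\qquad T^{1/(2\alpha+1)}\wedge\Delta^{-1/\beta}\ \text{ in (b)}.$$
The conditions on $\alpha$ ensure that $m\in\mathcal M$ and that $\Delta^{2\alpha/\beta}$ is bounded by the stated rate. This proves the upper bounds.

For the lower bounds, take $X$ and $L^\circ$ from Theorem 4.2. An estimator $\check s$ has the same law under both. Its error is at least $\inf_\lambda\|\check s-\lambda s\|_D$ under $X$, and equals $\|\check s-s^\circ\|_D$ under $L^\circ$. These two quantities add up to at least $c_0\varrho$, so one of the two risks is at least $c_0^2\varrho^2/4$. This gives all the terms in $\Delta$.

The term in $T$ is classical. Let $m=\lceil T^{1/(2\alpha+1)}\rceil$, and divide $D$ into $m$ equal intervals with left endpoints $x_j$. Let $\varphi\ge0$ be a nonzero smooth function supported in $(0,|D|)$. Consider the compound Poisson processes with Lévy densities
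$$a\kappa(x)+am^{-\alpha}\sum_{j=1}^m\omega_j\,\varphi(m(x-x_j)),\qquad\omega\in\{0,1\}^m .$$
For small $a$ they belong to $\mathcal P_{\rm ind}$. Changing one $\omega_j$ moves the density by a squared distance of order $m^{-2\alpha-1}$. The Kullback–Leibler divergence between the two laws of the entire path on $[0,T]$ is then at most $CTm^{-2\alpha-1}\le C$. Assouad's lemma ([20], Theorem 2.12) gives a risk at least of order $m^{-2\alpha}$. Since $\mathcal P_{\rm ind}\subset\mathcal P_{\rm ad}\subset\mathcal P$, the theorem follows. $\square$

*Proof of Corollary 4.4.* Fix $\epsilon>0$. Let $\Omega_n$ be the event that the supremum and the $H$-Hölder seminorm of $r$ on $[0,T]$ are both less than $n^\epsilon$. Since $T\le n$, Markov's inequality gives $\mathbb P(\Omega_n^c)=O(n^{-q})$ for every $q$.

Freeze $r$ when one of these bounds is about to be exceeded, or set $r\equiv0$ if $r_0\ge n^\epsilon$, and continue $X$ with the frozen speed. This preserves the independence of an independent clock. After moving a factor $n^\epsilon$ from $r$ to $\theta$, the new process belongs to the relevant class with $K=Cn^\epsilon$. It agrees with $X$ on $\Omega_n$.

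The constants of Theorem 3.1 are polynomial in $K$. For small $\epsilon$ and large $n$ they are therefore at most $n^\eta$, and the desired bound holds on $\Omega_n$.

Everywhere, $\|\tilde s\|\le Cn^{3/2}$, and $\mathbb E\|\bar s\|_D^4$ is bounded. By the Cauchy–Schwarz inequality, $\Omega_n^c$ contributes $O(1/n)$, which is $O(1/T)$. Bounded values of $n$ are absorbed in $C$. $\square$

*Proof of Proposition 5.2.* Let $\mu_i(t)=\mathbb E\tau_t^i$. For $i\ge2$ we have $\mu_i(0)=\mu_i'(0)=0$. Stationarity, Taylor's formula and (2.3) give
$$\mathbb E\Gamma_i=\Delta^{-i}\sum_jw_j2^{-j}\mu_i(2^j\Delta)=O(\Delta^{J+1-i}).$$
The summands of $\Gamma_i$ are bounded, so the covariance inequality for strong mixing gives $\operatorname{Var}\Gamma_i\le C/T$.

The right side of (6.5) does not depend on $m$, and its second moment is thus $O(1/T+\Delta^{2\alpha/\beta})$. Using this bound in place of (6.6), we obtain (3.1) with $e_\Delta=0$. Conclude as in Theorem 4.1(b). $\square$
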